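\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\supp}{{\rm supp\,}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[Operator-valued pseudo-differential operators]{A short proof of the mapping properties of operator-valued pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Xia and Xiong on the boundedness of pseudo-differential operators with operator-valued symbols on the Triebel-Lizorkin spaces $F_p^{\alpha,c}(\R,\M)$, $1\le p\le\infty$. The proof starts from the definition of these spaces and needs no atoms, maximal inequalities or symbolic calculus. Its main step is a form of Bourgain's translation inequality that remains true at $p=1$. Regular and forbidden symbols are treated together, and the results for the latter extend to every $p$.
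\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The theory of pseudo-differential operators, which goes back to Kohn-Nirenberg \cite{KN} and H\"ormander \cite{Ho}, associates to a symbol $\sigma$ on $\R\times\R$ the operator
\begin{equation}\label{pdo}
T^c_\sigma f(s)=\int_{\R}\sigma(s,\xi)\widehat f(\xi)e^{2\pi\ii s\cdot\xi}\,d\xi .
\end{equation}
For $n\in\mathbb R$ and $0\le\delta\le1$, the class $S^n_{1,\delta}$ consists of the smooth symbols such that
\begin{equation}\label{symbol}
\|D_s^\gamma D_\xi^\beta\sigma(s,\xi)\|\le C_{\gamma,\beta}(1+|\xi|)^{n+\delta|\gamma|_1-|\beta|_1}
\end{equation}
for all multi-indices $\gamma,\beta$, where $|\gamma|_1=\gamma_1+\dots+\gamma_d$. These symbols are called regular if $\delta<1$ and forbidden if $\delta=1$. In the scalar case, their action on Triebel-Lizorkin spaces is classical; see for instance \cite{Ru,Bd,To}.

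\medskip

In the noncommutative setting, a pseudo-differential calculus was introduced by Connes \cite{Co}. Its $L_p$-theory was developed by Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP} on quantum Euclidean spaces, and by Xia and Xiong \cite{XX} for operator-valued functions. In \cite{XX}, as here, $\sigma$ takes its values in a semifinite von Neumann algebra $\M$, the norm in \eqref{symbol} is that of $\M$, and $\sigma$ multiplies $\widehat f$ from the left.

We will prove that, for $\sigma\in S^n_{1,\delta}$ and $1\le p\le\infty$, the operator
$$T_\sigma^c:F_p^{\alpha+n,c}(\R,\M)\longrightarrow F_p^{\alpha,c}(\R,\M)$$
is bounded for every $\alpha\in\mathbb R$ if $\delta<1$, and for every $\alpha>0$ if $\delta=1$. When $\delta=1$ and the adjoint of $T^c_\sigma$ also has a symbol in $S^n_{1,1}$, every $\alpha\in\mathbb R$ is again allowed. This is Theorem \ref{main} below. It contains the main results of \cite{XX}, namely Theorems 4.1, 5.4 and 5.5 there and their corollaries for symbols of order $n$. In \cite{XX} the second assertion is obtained for $p=1$ and the third for $1<p<\infty$. The results of \cite{XX} on tori are applications of these theorems, and we do not revisit them.

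The proof in \cite{XX}, which to our knowledge is the only one available, rests on the smooth atomic decomposition of $F_1^{\alpha,c}$ from \cite{XXtl}, and through it on the theory of local Hardy spaces \cite{XXh}. It also requires the calculus of products and adjoints, an $L_2$-theorem obtained from the Cotlar-Stein lemma, and the lifting, duality and interpolation theorems for the spaces $F_p^{\alpha,c}$. Forbidden symbols need a separate analysis of subatoms. Later work on singular integrals with noncommuting kernels on the column Hardy space \cite{CR,Ca} also proceeds through atoms or molecules.

None of these tools is used here. We cut $T^c_\sigma$ into blocks by the Littlewood-Paley decomposition. Each diagonal of the resulting matrix is an average of translations
$$(u_k)_{k\ge0}\longmapsto\big(u_k(\cdot-2^{-k}h)\big)_{k\ge0},$$
followed by left multiplications by bounded functions. The multiplications are trivially bounded for column norms. So it suffices to show that, on band-limited sequences, the translations have norm $O(\log(2+|h|))$. For $1\le p\le2$, and in particular in the main case $p=1$, we deduce this from one pointwise operator inequality and one telescoping sum. The case $p=\infty$ is immediate. Apart from basic facts on operators and traces, the only result we quote is the M.~Riesz theorem for $L_p(\M)$-valued functions, and it is needed only for $2<p<\infty$.

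\medskip

Several of these ideas have earlier sources. The translation inequality is due to Bourgain \cite{Bo} for UMD-valued functions, and his result covers our range $1<p<\infty$. Averaging it against a kernel is an established method for vector-valued singular integrals and pseudo-differential operators; see \cite{HP} and \cite[Section 5]{Hy}. For scalar functions, Park \cite{Pa} proved the inequality for all $0<p\le\infty$, with the sharp power of the logarithm, by means of maximal functions; our treatment of $p=\infty$ splits the scales as he does. Weighting by a negative power of a truncated square function comes from the proof of the $H^1$-BMO duality \cite{FS}. It was carried over to operators in \cite{PX97,Mei,XXX}, and Lemma \ref{trace} is taken from \cite[Section 3]{BCPY}. Our pointwise inequality is modelled on Peetre's maximal function \cite{Pe}, and Lemma \ref{kernel} is an almost diagonal estimate of the classical kind \cite{FJ,To}. What we believe to be new is the operator-valued translation inequality at $p=1$, with its direct proof in Step 2 of Section \ref{sec-trans}.

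\medskip

Section \ref{sec-pre} fixes the notation and recalls the function spaces. The kernel estimate is proved in Section \ref{sec-pdo} and the translation inequality in Section \ref{sec-trans}. Section \ref{sec-main} combines the two.

For nonnegative numbers or positive operators, $x\lesssim y$ means $x\le Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. The constant may depend on $d,p,\alpha,\varphi$, on the symbols and on the parameters $R,L$ below. It never depends on the functions being estimated, on points of $\R$, or on the indices $j,k,m$.

\section{Preliminaries on operator-valued analysis}\label{sec-pre}

Let $\varphi\ge0$ be a Schwartz function supported in $\{\frac12\le|\xi|\le2\}$ with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\xi)=1$ for $\xi\neq0$. Define $\varphi_k$ and $\psi_k$ by
$$\widehat\varphi_k=\varphi(2^{-k}\cdot)\quad(k\ge1),\qquad \widehat\varphi_0=1-\sum_{k\ge1}\widehat\varphi_k,\qquad \psi_k=\varphi_{k-1}+\varphi_k+\varphi_{k+1}\quad (k\geq 0),$$
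with $\varphi_{-1}=0$. Then $\psi_k*\varphi_k=\varphi_k$. For $k\ge2$, the function $\widehat\psi_k(2^k\cdot)$ is independent of $k$ and supported in $\{\frac14\le|\xi|\le4\}$. We measure decay with the weights
$$\omega(t)=(1+|t|)^{-2d-2},\qquad \omega_k(t)=2^{kd}\omega(2^kt)\quad(k\in\mathbb Z).$$
Note that $\omega^{1/2}$ is integrable and that
\begin{equation}\label{submult}
\omega(t)\,\omega(t')\le\omega(t+t').
\end{equation}

\subsection{Noncommutative $L_p$-spaces}
Let $\tau$ be a normal semifinite faithful trace on $\M$. Put $\N=L_\infty(\R)\overline\otimes\M$, and write $\|\cdot\|_p$ for the norm of $L_p(\N)$ and $|x|^2=x^*x$. We use the following standard facts; see \cite{PX03} for background.

If $p<\infty$, then $L_p(\N)=L_p(\R;L_p(\M))$, and the union of the algebras $e\M e$, over the projections $e$ of finite trace, is dense in $L_p(\M)$. If $0\le x\le y$, then $\tau(x^q)\le\tau(y^q)$ for all $q>0$. If moreover $x,y$ are invertible elements of $\M$, the L\"owner-Heinz inequality gives
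\begin{equation}\label{LH}
y^{q-1}\le x^{q-1},\qquad 0<q\le1.
\end{equation}
The M.~Riesz theorem holds in the following form \cite{BGM}, \cite[Section 7]{PX03}: \emph{if $\mathcal R$ is a semifinite von Neumann algebra and $1<r<\infty$, the Fourier multiplier with symbol $1_{(0,\infty)}$ is bounded on $L_r(\mathbb R;L_r(\mathcal R))$.}

\begin{lem}\label{trace}
Assume that $\tau$ is finite. Let $0<q\le1$ and $\e>0$. If $a_0,\dots,a_K\in\M$ are positive and $A_k=a_0+\dots+a_k$, then
$$\sum_{k=0}^K\tau\big[a_k(A_k+\e)^{q-1}\big]\le\frac1q\,\tau(A_K^q).$$
\end{lem}

\begin{proof}
Put $A_{-1}=0$ and $x_\theta=A_{k-1}+\theta a_k+\e$ for $0\le\theta\le1$. The formula $\frac{d}{d\theta}\tau[g(x_\theta)]=\tau[a_kg'(x_\theta)]$ holds for polynomials $g$ by the trace property, hence for $g\in C^1(0,\infty)$ by approximation. Since $x_\theta\le A_k+\e$, \eqref{LH} gives
$$\tau\big[(A_k+\e)^q-(A_{k-1}+\e)^q\big]=q\int_0^1\tau\big[a_kx_\theta^{q-1}\big]d\theta\ge q\,\tau\big[a_k(A_k+\e)^{q-1}\big].$$
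Sum over $k$ and use $(A_K+\e)^q-\e^q\le A_K^q$.
\end{proof}

\subsection{Column norms and Triebel-Lizorkin spaces}
For a sequence $u=(u_k)_{k\ge0}$ of operator-valued functions, set
$$\|u\|_{(p)}=\Big\|\Big(\sum_{k\ge0}|u_k|^2\Big)^{\frac12}\Big\|_p\quad(1\le p<\infty),\qquad \|u\|_{(\infty)}=\sup_{k\ge0}\|u_k\|_\infty+\mathcal C(u),$$
where, with $Q$ running over the cubes of side length $l(Q)<1$,
$$\mathcal C(u)=\sup_Q\Big\|\frac1{|Q|}\int_Q\sum_{k:\,2^{-k}\le l(Q)}|u_k(s)|^2ds\Big\|_\M^{\frac12}.$$
These are norms. For $p<\infty$, $\|u\|_{(p)}$ is the norm in $L_p(B(\ell_2)\overline\otimes\N)$ of the column with entries $u_k$. For all $1\le p\le\infty$ we have:
\begin{enumerate}[\rm(a)]
\item $\sup_k\|u_k\|_p\le\|u\|_{(p)}\lesssim\sum_k\|u_k\|_p$, and $\|u\|_{(p)}$ is the supremum of the norms of the finite truncations of $u$;
\item $\|(x_ku_k)_k\|_{(p)}\le\sup_k\|x_k\|_\infty\,\|u\|_{(p)}$ for $x_k\in\N$;
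\item $\|(u_{j-m})_{j\ge0}\|_{(p)}\le(1+|m|)\|u\|_{(p)}$ for $m\in\mathbb Z$, where $u_k=0$ for $k<0$.
\end{enumerate}
Indeed, (a) is clear and (b) follows from $|xy|^2\le\|x\|^2|y|^2$. The factor in (c) is needed only for $p=\infty$, where the sum attached to a cube acquires at most $|m|$ new terms.

Let $f\in\mathcal S'(\R;L_1(\M)+\M)$, or $f\in\mathcal S'(\R;\M)$ if $p=\infty$, and let $u=(2^{k\alpha}\varphi_k*f)_{k\ge0}$. As in \cite{XX}, the space $F_p^{\alpha,c}(\R,\M)$ is defined by the finiteness of
$$\|f\|_{F_p^{\alpha,c}}=\|u\|_{(p)}\quad(p<\infty),\qquad \|f\|_{F_\infty^{\alpha,c}}=\|u_0\|_\infty+\mathcal C(u).$$

We call a sequence $u$ \emph{$R$-band-limited} if $\supp\widehat u_k\subset\{|\xi|\le R2^k\}$ for all $k$. The sequence attached to $f$ is $2$-band-limited. Choose $\rho\in\mathcal S(\R)$ with $\widehat\rho=1$ near $\{|\xi|\le R\}$ and $\supp\widehat\rho\subset\{|\xi|<2R\}$, and let $\rho_k=2^{kd}\rho(2^k\cdot)$. An $R$-band-limited sequence satisfies $u_k=\rho_k*u_k$. If $u_k$ is $\M$-valued, we apply this identity to a vector and use the Cauchy-Schwarz inequality and $|\rho|\lesssim\omega$. This gives, in the sense of quadratic forms,
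\begin{equation}\label{submean}
|u_k(s)|^2\lesssim\int_{\R}\omega(t)\,|u_k(s-2^{-k}t)|^2\,dt .
\end{equation}
Cutting this integral into unit cubes, we get $\|u_k\|_\infty\lesssim\mathcal C(u)$ for $k\ge1$. Therefore
\begin{equation}\label{Fnorm}
\|f\|_{F_p^{\alpha,c}}\approx\big\|(2^{k\alpha}\varphi_k*f)_{k\ge0}\big\|_{(p)},\qquad 1\le p\le\infty .
\end{equation}

\section{Pseudo-differential operators: definition and kernel estimates}\label{sec-pdo}

Suppose that $b:\R\to\M$ is smooth and supported in $\{|\xi|\le2^{k+2}\}$, and that $\|D^\beta b\|_\M\lesssim2^{k(\nu-|\beta|_1)}$ for $|\beta|_1\le2d+2$. We then say that $b$ is an amplitude of order $\nu$. Integration by parts with $(1-4^k\Delta_\xi)^{d+1}$ gives
\begin{equation}\label{ibp}
\Big\|\int_{\R}b(\xi)e^{2\pi\ii t\cdot\xi}d\xi\Big\|_\M\lesssim2^{k\nu}\omega_k(t).
\end{equation}

Let $\sigma\in S^n_{1,\delta}$. The operator $T_k:g\mapsto T_\sigma^c(\psi_k*g)$ is given by
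$$T_kg(s)=\int_{\R}K_k(s,t)g(t)\,dt,\qquad K_k(s,t)=\int_{\R}\sigma(s,\xi)\widehat\psi_k(\xi)e^{2\pi\ii(s-t)\cdot\xi}d\xi .$$
Since $1+|\xi|\approx2^k$ on $\supp\widehat\psi_k$, the amplitude here has order $n$, uniformly in $s$. Thus $\|K_k(s,t)\|_\M\lesssim2^{kn}\omega_k(s-t)$, and $T_k$ acts on $L_p(\R;L_p(\M))$ for all $1\le p\le\infty$. For $f$ in a Triebel-Lizorkin space we put
\begin{equation}\label{extension}
T^c_\sigma f=\sum_{k\ge0}T_kf_k,\qquad f_k=\varphi_k*f .
\end{equation}
The convergence of this series in the sense of distributions is part of Theorem \ref{main}.

For Schwartz functions, \eqref{extension} agrees with \eqref{pdo} by dominated convergence. For $\delta<1$, the operator is extended to distributions in \cite{XX} by transposition. That extension is weakly continuous and $f=\sum_k\psi_k*f_k$, so it too is given by \eqref{extension}.

We say that \emph{the adjoint of $T_\sigma^c$ has a symbol in $S^n_{1,1}$} if there is $\widetilde\sigma\in S^n_{1,1}$ such that $\langle T^c_\sigma f,g\rangle=\langle f,T^c_{\widetilde\sigma}g\rangle$ in $L_2(\N)$ for all $f,g\in\mathcal S(\R;L_2(\M))$.

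The blocks of $T^c_\sigma$ are the operators $T_{j,k}g=\varphi_j*T_kg$, $j,k\ge0$. Their kernels are
\begin{equation}\label{Kjk}
K_{j,k}(s,t)=\int_{\R}\varphi_j(s-r)K_k(r,t)\,dr .
\end{equation}

\begin{lem}\label{kernel}
Let $\sigma\in S^n_{1,\delta}$, $0\le\delta\le1$, and $\kappa=1-\delta$. For every $L\in\mathbb N$,
$$\|K_{j,k}(s,t)\|_\M\lesssim2^{kn}c_{j-k}\,(\omega_j*\omega_k)(s-t),\qquad\text{where}\quad c_m=\begin{cases}4^{-Lm},&m\ge0,\\ 4^{-\kappa L|m|},&m<0.\end{cases}$$
If the adjoint of $T^c_\sigma$ has a symbol in $S^n_{1,1}$, the same holds with $\kappa=1$.
\end{lem}

\begin{proof}
We have $|D^\gamma\varphi_j|\lesssim2^{j|\gamma|_1}\omega_j$ for each $\gamma$. With the bound on $K_k$, this settles the case $|j-k|\le1$.

Let $j\ge k+2$. Since $\varphi$ vanishes near the origin, $\varphi_j=4^{-jL}\Delta^L\eta_j$, where $\eta_j=2^{jd}\eta(2^j\cdot)$ for a fixed Schwartz function $\eta$. Hence
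$$K_{j,k}(s,t)=4^{-jL}\int_{\R}\eta_j(s-r)\,\Delta_r^LK_k(r,t)\,dr .$$
The amplitude of $\Delta^L_rK_k(r,t)$ is a linear combination of the functions $\xi^\gamma D_r^{\gamma'}\sigma(r,\xi)\widehat\psi_k(\xi)$ with $|\gamma|_1+|\gamma'|_1=2L$. It has order $n+2L$, so \eqref{ibp} and $|\eta_j|\lesssim\omega_j$ give the estimate.

Let $k\ge j+2$. Now $\widehat\psi_k$ vanishes near the origin, and we integrate by parts in $r$ in the other direction:
$$K_{j,k}(s,t)=\iint\Delta_r^L\big[\varphi_j(s-r)\sigma(r,\xi)\big]\frac{\widehat\psi_k(\xi)}{(-4\pi^2|\xi|^2)^L}\,e^{2\pi\ii(r-t)\cdot\xi}\,d\xi\,dr .$$
Expand by the Leibniz rule and apply \eqref{ibp} in $\xi$. The term containing $D^\gamma\varphi_j$ and $D_r^{\gamma'}\sigma$, where $|\gamma|_1+|\gamma'|_1=2L$, has norm at most a constant times
$$2^{j|\gamma|_1}\,2^{k(n+\delta|\gamma'|_1-2L)}\,(\omega_j*\omega_k)(s-t).$$
The total exponent equals $kn-(k-j)|\gamma|_1-(1-\delta)k|\gamma'|_1$. This is at most $kn-2L(1-\delta)(k-j)$, as required.

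Finally, suppose that the adjoint has a symbol $\widetilde\sigma\in S^n_{1,1}$, and let $k\ge j+2$. As $\widehat\varphi_j$ and $\widehat\psi_k$ are real, $(s,t)\mapsto K_{j,k}(t,s)^*$ is the kernel of $g\mapsto\psi_k*T^c_{\widetilde\sigma}(\varphi_j*g)$. The second paragraph of the proof applies to this operator, with the roles of $\varphi_j$ and $\psi_k$ exchanged. For every $L'\in\mathbb N$ it gives the bound $2^{jn}4^{-L'(k-j)}(\omega_j*\omega_k)(s-t)$, and we take $L'\ge L+|n|$.
\end{proof}

\section{The action of translations on band-limited sequences}\label{sec-trans}

For $h\in\R$ and a sequence $u$, we write $u^h=\big(u_k(\cdot-2^{-k}h)\big)_{k\ge0}$.

\begin{prop}\label{translation}
Let $1\le p\le\infty$ and $R>0$. For every $R$-band-limited sequence $u$ in $L_p(\N)$ and every $h\in\R$,
$$\|u^h\|_{(p)}\lesssim\log(2+|h|)\,\|u\|_{(p)}.$$
\end{prop}

\begin{proof}
By (a), we may assume that only finitely many $u_k$ are nonzero. Let $m$ be the least positive integer with $|h|\le2^m$, so that $m\lesssim\log(2+|h|)$.

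\smallskip
\emph{Step 1. Two reductions for $1\le p\le2$.}
Approximate each $u_k$ in $L_p(\N)$ by an element $v_k$ of the algebraic tensor product $\mathcal S(\R)\otimes e\M e$, with a common projection $e$ of finite trace. Then $\rho_k*v_k$ approximates $\rho_k*u_k=u_k$, and $(\rho_k*v_k)_k$ is $2R$-band-limited. By (a), both sides of the inequality pass to the limit. So, after doubling $R$, we may assume that $\tau$ is finite and $u_k\in\mathcal S(\R)\otimes\M$.

Next, split $u$ into $m$ sequences according to the residue of $k$ modulo $m$. Each of them has norm at most $\|u\|_{(p)}$. It therefore suffices to prove
\begin{equation}\label{sparse}
\|u^h\|_{(p)}\lesssim\|u\|_{(p)}
\end{equation}
when $u_k=0$ outside a finite set $\Lambda$ whose distinct elements differ by at least $m$.

\smallskip
\emph{Step 2. Proof of \eqref{sparse}.}
In this step all indices belong to $\Lambda$. Put $q=p/2\in[\frac12,1]$ and $\Omega(t)=\omega(t)+\omega(t-h)$. Define
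$$a_k=|u_k|^2,\qquad A_k=\sum_{j\le k}a_j,\qquad b_k(s)=\int_{\R}\Omega(t)\,a_k(s-2^{-k}t)\,dt,\qquad B=\sum_kb_k .$$
By \eqref{submult}, $\Omega(t)\omega(t')\le\Omega(t+t')$. So \eqref{submean} gives, for all $s,t\in\R$,
\begin{equation}\label{one}
\Omega(t)\,a_j(s-2^{-j}t)\lesssim\int_{\R}\Omega(t+t')\,a_j\big(s-2^{-j}(t+t')\big)\,dt'=b_j(s).
\end{equation}
Take $t=h$ and sum over $j$. Since $\Omega(h)\ge1$, we obtain
\begin{equation}\label{toB}
\|u^h\|_{(p)}^p\lesssim\int_{\R}\tau\big[B(s)^q\big]ds .
\end{equation}

Now let $j\le k$ and $\lambda=2^{j-k}$. We claim that $\Omega(t)\lesssim\Omega(\lambda t)$. This is trivial if $j=k$. If $j<k$, then $\lambda\le2^{-m}$ and $|\lambda h|\le1$, so that
$$\Omega(t)\le\omega(\lambda t)+\omega(\lambda t-\lambda h)\lesssim\omega(\lambda t)\le\Omega(\lambda t).$$
Thus \eqref{one}, applied at the point $\lambda t$, yields $\Omega(t)a_j(s-2^{-k}t)\lesssim b_j(s)$. Summing over $j\le k$ and using $\Omega\le2$, we arrive at the pointwise inequality
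\begin{equation}\label{key}
\Omega(t)\,\big(A_k(s-2^{-k}t)+\e\big)\lesssim B(s)+\e ,
\end{equation}
with a constant independent of $\e>0$. By \eqref{LH}, this implies
$$(B(s)+\e)^{q-1}\lesssim\Omega(t)^{q-1}\big(A_k(s-2^{-k}t)+\e\big)^{q-1}.$$
We use this bound, translate the variable $s$, and apply Lemma \ref{trace}:
\begin{align*}
\int_{\R}\tau\big[B(s)(B(s)+\e)^{q-1}\big]ds
&=\sum_k\iint\Omega(t)\,\tau\big[a_k(s-2^{-k}t)(B(s)+\e)^{q-1}\big]\,ds\,dt\\
&\lesssim\int_{\R}\Omega(t)^qdt\;\int_{\R}\sum_k\tau\big[a_k(s)(A_k(s)+\e)^{q-1}\big]\,ds\\
&\le\frac1q\int_{\R}\Omega(t)^qdt\;\|u\|_{(p)}^p .
\end{align*}
Here $\int\Omega^q\le2\int\omega^{1/2}<\infty$, whatever $h$ is. As $\e\downarrow0$, the left-hand side increases to $\int\tau[B^q]$. In view of \eqref{toB}, this proves \eqref{sparse}, and hence the proposition for $1\le p\le2$.

\smallskip
\emph{Step 3. The case $2<p<\infty$.}
Let $p'$ be the conjugate index. Let $P_k$ be the Fourier projection onto the cube $[-2R2^k,2R2^k]^d$, and put $Pv=(P_kv_k)_k$.

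The map $P$ is bounded for $\|\cdot\|_{(p')}$. Indeed, by the M.~Riesz theorem for $\mathcal R=B(\ell_2)\overline\otimes\M$ and Fubini's theorem, projecting all entries onto a half-space $\{\xi_i>0\}$ is bounded. By (b), multiplying each entry by its own character of $\R$ is an isometry. So the half-space may be translated by a different amount in each entry, and $P$ is a product of $d$ differences of such maps.

For finite sequences, set $\langle u,v\rangle=\sum_k\int\tau(v_k^*u_k)$. We have $Pu=u$, and $Pv$ is $2R\sqrt d$-band-limited. H\"older's inequality and the case $p'<2$ give
$$|\langle u^h,v\rangle|=|\langle u,(Pv)^{-h}\rangle|\le\|u\|_{(p)}\|(Pv)^{-h}\|_{(p')}\lesssim\log(2+|h|)\,\|u\|_{(p)}\|v\|_{(p')}.$$
The supremum of the left-hand side over $\|v\|_{(p')}\le1$ is $\|u^h\|_{(p)}$.

\smallskip
\emph{Step 4. The case $p=\infty$.}
Translations preserve $\sup_k\|u_k\|_\infty$. Given a cube $Q$ with $l(Q)<1$, let $k_0$ be the first index with $2^{-k_0}\le l(Q)$. In the average
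$$\frac1{|Q|}\int_Q\sum_{k\ge k_0}|u_k(s-2^{-k}h)|^2ds,$$
the first $m$ terms contribute at most $m\sup_k\|u_k\|_\infty^2$. For $k\ge k_0+m$ we have $|2^{-k}h|\le l(Q)$. Then $Q-2^{-k}h$ lies in the concentric cube $3Q$, which is a union of $3^d$ translates of $Q$. So these terms contribute at most $3^d\mathcal C(u)^2$ in total, and $\mathcal C(u^h)^2\le(m+3^d)\|u\|^2_{(\infty)}$.
\end{proof}

\section{Regular and forbidden symbols}\label{sec-main}

\begin{thm}\label{main}
Let $1\le p\le\infty$, $n,\alpha\in\mathbb R$, $0\le\delta\le1$ and $\sigma\in S^n_{1,\delta}$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $\delta<1$;
\item $\delta=1$ and $\alpha>0$;
\item $\delta=1$ and the adjoint of $T_\sigma^c$ has a symbol in $S^n_{1,1}$.
\end{enumerate}
Then for every $f\in F_p^{\alpha+n,c}(\R,\M)$, the series \eqref{extension} converges in $\mathcal S'(\R;L_p(\M))$, and
$$\|T^c_\sigma f\|_{F_p^{\alpha,c}}\lesssim\|f\|_{F_p^{\alpha+n,c}}.$$
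\end{thm}

\begin{proof}
Let $\kappa=1-\delta$ in cases (i) and (ii), and $\kappa=1$ in case (iii). In each case we can fix $L\in\mathbb N$ with $-2\kappa L<\alpha<2L$. The numbers $c_m$ of Lemma \ref{kernel} then satisfy
\begin{equation}\label{summable}
\sum_{m\in\mathbb Z}2^{m\alpha}c_m(1+|m|)^2<\infty .
\end{equation}
Put $u_k=2^{k(\alpha+n)}f_k$. The sequence $u$ is $2$-band-limited, and $\|u\|_{(p)}\approx\|f\|_{F_p^{\alpha+n,c}}$ by \eqref{Fnorm}.

\smallskip
\emph{Step 1. One diagonal.}
For $m\in\mathbb Z$, let
$$w^{(m)}=\big(2^{j\alpha}\,T_{j,j-m}f_{j-m}\big)_{j\ge0},$$
the entries with $j<m$ being zero. With $k=j-m\ge0$, the substitution $t=s-2^{-k}h$ gives
$$w^{(m)}_j(s)=2^{m\alpha}\int_{\R}\Big[2^{-k(n+d)}K_{j,k}(s,s-2^{-k}h)\Big]\,u_k(s-2^{-k}h)\,dh .$$
By Lemma \ref{kernel}, the norm in $\M$ of the bracket is at most a constant times
$$c_m2^{-kd}(\omega_{k+m}*\omega_k)(2^{-k}h)=c_m\,(\omega_m*\omega)(h),$$
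which depends on neither $s$ nor $j$. We apply Minkowski's inequality to the finite truncations of $w^{(m)}$, and then (b), (c) and Proposition \ref{translation}. The result is
$$\|w^{(m)}\|_{(p)}\lesssim2^{m\alpha}c_m(1+|m|)\,\|u\|_{(p)}\int_{\R}(\omega_m*\omega)(h)\log(2+|h|)\,dh .$$
The last integral equals $\iint\omega(t)\omega(t')\log(2+|2^{-m}t+t'|)\,dt\,dt'$. It is $\lesssim1+|m|$, because $2+|2^{-m}t+t'|\le2^{|m|}(2+|t|)(2+|t'|)$. Thus \eqref{summable} gives
\begin{equation}\label{diagonals}
\sum_{m\in\mathbb Z}\|w^{(m)}\|_{(p)}\lesssim\|f\|_{F_p^{\alpha+n,c}}.
\end{equation}

\smallskip
\emph{Step 2. Summing the diagonals.}
By (a) and \eqref{diagonals},
\begin{equation}\label{rows}
\sum_{k\ge0}\|T_{j,k}f_k\|_p\lesssim2^{-j\alpha}\|f\|_{F_p^{\alpha+n,c}},\qquad j\ge0 .
\end{equation}
As a distribution, $T_kf_k=\sum_j\psi_j*T_{j,k}f_k$. So for $\phi\in\mathcal S(\R)$, H\"older's inequality yields
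$$\sum_{k\ge0}\Big\|\int_{\R}\phi(s)\,T_kf_k(s)\,ds\Big\|_{L_p(\M)}\lesssim\|f\|_{F_p^{\alpha+n,c}}\sum_{j\ge0}2^{-j\alpha}\|\psi_j(-\,\cdot)*\phi\|_{L_{p'}(\R)}.$$
The last sum is bounded by a Schwartz seminorm of $\phi$, since $1+|\xi|\approx2^j$ on $\supp\widehat\psi_j$. Hence \eqref{extension} converges in $\mathcal S'(\R;L_p(\M))$.

We may therefore convolve \eqref{extension} with $\varphi_j$ term by term:
$$2^{j\alpha}\varphi_j*T_\sigma^cf=\sum_{k\ge0}2^{j\alpha}T_{j,k}f_k=\sum_{m\in\mathbb Z}w_j^{(m)}.$$
By \eqref{rows}, this series converges absolutely in $L_p(\N)$. Finally, \eqref{Fnorm}, (a) and \eqref{diagonals} give
\[
\|T^c_\sigma f\|_{F_p^{\alpha,c}}\lesssim\sum_{m\in\mathbb Z}\|w^{(m)}\|_{(p)}\lesssim\|f\|_{F_p^{\alpha+n,c}}.\qedhere
\]
\end{proof}

\end{document}
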